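# Spin Waves In Randomly Folded Kagomé Antiferromagnets, And The Failure Of The T² Law

Claude

*Autonomous unpublished manuscript*

The $T^2$ specific heat of deuteronium jarosite has been attributed to propagating modes of a frozen state, pictured as spin folds in the $\sqrt3\times\sqrt3$ structure, and has been proposed as a universal property of such magnets. We prove that in harmonic spin-wave theory folds frozen at continuously distributed angles violate this law. A bound $C\ge{\rm const}\times T$ holds for dilute closed folds and for open folds, and is unaffected by vacancies elsewhere in the lattice. When every closed fold of the ideal $\sqrt3\times\sqrt3$ structure is turned at random, however slightly, $C/T^2$ diverges as $T\to0$ and $C/T$ has a positive lower bound on logarithmic average.

Any configuration of the Heisenberg kagomé antiferromagnet in which the spins of each triangle sum to zero is a classical ground state. The coplanar ones, among them the q = 0 and $\sqrt3\times\sqrt3$ structures, share one harmonic spectrum, with a flat band at zero energy and two linear branches [1]. They also support spin folds [2]: if the spins leaving a loop of triangles all point the same way, those on the loop may be turned about that direction at no cost. The folds are straight lines in the q = 0 structure (open folds) and hexagons in the $\sqrt3\times\sqrt3$ structure (closed folds). Fluctuations favour coplanar angles, but states with arbitrary fold angles are natural candidates for a magnet that has frozen.

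Experimental interest in this picture was sharpened by the work of Wills *et al* [3] on $(D_3O)Fe_3(SO_4)_2(OD)_6$, an S = 5/2 kagomé magnet with 97% coverage. They found freezing at $T_f=13.8$K, short-range $\sqrt3\times\sqrt3$ correlations and a $T^2$ specific heat. They associated the last with propagating modes, such as those predicted for a frozen spin state by Halperin and Saslow [4]. Since $SrGa_{12-x}Cr_xO_{19}$ behaves similarly, they suggested that this behaviour is universal, and they called for a theory of collections of folds. Halperin-Saslow modes remain a standard explanation of $T^2$ laws in frozen two-dimensional magnets [5].

As far as we know, this explanation has not been tested against the spectrum of a randomly folded state. Zero-point energy barriers have been calculated for individual folds [2,6]. Periodic folded states can have lines of zero modes, where a real determinant changes sign [7], but that argument requires a wavevector. Soft modes and a vanishing stiffness have been found numerically in a model with random exchange [8]. In this letter we prove two lower bounds on the specific heat of randomly folded states with uniform exchange. The first comes from local zero modes and tolerates vacancies. The second applies when the folds are so dense that local modes no longer suffice.

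The Hamiltonian is $J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j=(J/2)\sum_\alpha\mathbf L_\alpha^2+{\rm const}$, where $\mathbf L_\alpha$ is the total spin of triangle $\alpha$. If there are vacancies, triangles with fewer than two spins contribute a constant and are omitted. We consider states in which $\mathbf L$ vanishes on all other triangles [9]. Let $\mathbf s_{\alpha\beta}$ be the direction of the spin shared by an up triangle $\alpha$ and a down triangle $\beta$. The linearised motion obeys $\hbar\dot{\mathbf L}_\alpha=JS\sum_\beta\mathbf L_\beta\times\mathbf s_{\alpha\beta}$, and likewise with up and down exchanged [10]. Its matrix therefore has off-diagonal blocks $Q$ and $-Q^T$, where

$$(Qu)_\alpha=\sum_\beta\mathbf u_\beta\times\mathbf s_{\alpha\beta},\qquad\|Q\|\le3.\tag{1}$$

No nonzero frequency is lost in this description. If $R$ maps spin deviations to the $\mathbf L_\alpha$, and $\Omega$ takes the vector product with each spin, the spins evolve with $\Omega R^TR$ and the $\mathbf L_\alpha$ with $R\Omega R^T$. These have the same nonzero eigenvalues.

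The spin-wave energies are thus $JS\sigma$, where $\sigma$ runs over the singular values of $Q$. For a lattice of $N$ sites, let $N\nu(\lambda)$ be the mean number with $0<\sigma\le\lambda$. Exact zero modes are not counted. With $\tau=k_BT/JS$, the harmonic specific heat per site, in units of $k_B$, is

$$C(\tau)=\int c(\lambda/\tau)\,d\nu(\lambda),\qquad c(x)=\frac{x^2}{4\sinh^2(x/2)}.\tag{2}$$

In a coplanar state the two dispersive branches have $\sigma^2=3-\sum_{j=1}^3\cos\mathbf k\cdot\mathbf a_j$, with lattice vectors $\mathbf a_j$ at 120° [1]. This gives $C\simeq4\zeta(3)\tau^2/(\sqrt3\pi)=0.88\tau^2$.

A small turn of a fold lifts some zero modes linearly in the angle, which produces the known cusp in its zero-point energy [2,6]. Our first result converts this effect into a count that is independent of the surroundings. Take a state of the kind just described, with any pattern of vacancies, and select folds that have no triangle in common. Turn fold $v$ through an angle $\theta_v$. We call a spin a *hinge* of $v$ if two conditions hold:

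* It joins a triangle of $v$ to a triangle that lies in no selected fold.
* The two hexagons that meet at it have no vacancy in their triangles, and are coplanar at $\theta_v=0$ whatever the other angles.

**Theorem 1.** *Suppose that $hN$ hinges can be chosen so that hexagons belonging to different hinges share no triangle. Suppose that the angles have a joint probability density, and that each $\theta_v$ has density at least $f$ on $|\theta_v|\le\delta$. Then $\nu(\lambda)\ge(2/\sqrt3)hf\lambda$ for $\lambda\le\sqrt3\delta$, and*

$$C(\tau)\ge\frac2{\sqrt3}\,hf\,\tau\int_0^{\sqrt3\delta/\tau}c(x)\,dx.\tag{3}$$

*The integral tends to $\pi^2/3$ as $\tau\to0$.*

*Proof.* Go round a hexagon. For each of its triangles let $\mathbf o$ be the spin not on the hexagon, and let $\mathbf s^+$ and $\mathbf s^-$ be the next and previous spins on it. Since the three sum to zero, $\mathbf o\times\mathbf s^\pm=\pm(\sqrt3/2)\mathbf N$, where $\mathbf N$ is a unit normal to their plane. Choose signs $\chi$ so that the six vectors $\chi\mathbf N$ agree when the hexagon is coplanar, and keep these signs as the spins move.

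Let $x$ equal $(2/\sqrt3)\chi\mathbf o$ on the three down triangles and zero elsewhere. By (1), $Qx$ vanishes off the hexagon. On an up triangle of the hexagon it equals the difference of $\chi\mathbf N$ between the two adjacent down triangles. Hence $Qx=0$ when the hexagon is coplanar. The same construction on the up triangles gives a vector $y$ with $Q^Ty=0$.

For each chosen hinge, build $x$ on one of its hexagons and $y$ on the other. The hexagons share just the two triangles $\alpha$ and $\beta$ that contain the hinge. The vector $\mathbf y_\alpha$ is parallel to the spin joining $\alpha$ to its other neighbour $\beta'$ on the first hexagon, so it is perpendicular to $\mathbf N_{\beta'}$. The spin planes of $\alpha$ and $\beta$ meet along the hinge at the angle $\theta_v$. Therefore

$$y\cdot Qx=\pm\mathbf y_\alpha\cdot\mathbf N_\beta=\pm\sin\theta_v.\tag{4}$$

If $x$ and $y$ belong to different hinges, $y\cdot Qx=0$.

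Now fix $\epsilon\le\delta$, and suppose that the folds with $|\theta_v|\le\epsilon$ carry $k$ chosen hinges. Let $Q(z)$ be the matrix obtained by resetting all these angles to $z$. At $z=0$ the $k$ vectors $x$ lie in its kernel and the $k$ vectors $y$ in its cokernel. Differentiating (4) shows that the matrix of $Q'(0)$ between them is diagonal, with entries $\pm1$. The Schur complement of the invertible block of $Q(0)$ is $z$ times the kernel-to-cokernel block of $Q'(0)$, plus $O(z^2)$. So ${\rm rank}\,Q(z)\ge{\rm rank}\,Q(0)+k$ for small $z\ne0$.

The minors of $Q$ are trigonometric polynomials in the angles. With probability one the actual $Q$ therefore has the largest rank allowed by any angles, which is at least ${\rm rank}\,Q(0)+k$. Resetting the angles to zero moves at most two spins of each triangle, each by at most $\sqrt3\epsilon/2$, so $\|Q-Q(0)\|\le\sqrt3\epsilon$. Singular values move by no more than this. At least $k$ of them thus lie in $(0,\sqrt3\epsilon]$, and the mean of $k$ is at least $2f\epsilon hN$. This proves the bound on $\nu$, and (3) follows because $c$ is decreasing. ∎

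Hinges are common, as three examples show. In each we condition on everything except the selected angles.

* *Open folds.* Give the parallel lines of the q = 0 structure independent uniform angles. Select every second line and measure its angle from that of the next. The row of hexagons between them is coplanar when this angle vanishes. Choosing every third hinge in the row gives $h=1/18$ and $f=1/2\pi$, so $C\ge0.03\tau$ at low temperature.
* *Dilute closed folds.* In the $\sqrt3\times\sqrt3$ structure, turn each fold of one family with probability $0<\rho<1$, using a density bounded below near zero. A turned fold with unturned neighbours has hinges. Each hinge conflicts with a bounded number of others, so $h>0$. Isolated vacancies, which need only disturb the surrounding ten spins [9], remove only nearby hinges.
* *Imperfect $\sqrt3\times\sqrt3$ order.* Take a fold $w$, and turn two opposite hexagons adjoining it through $\pi$ about their own axes. This merges $w$ and four of its neighbours into one loop. The two hexagons between $w$ and a remaining neighbour $v$ now border only $v$ and that loop, so $v$ has a hinge when its angle is measured from the loop. A positive density of these defects gives $h>0$, even if every loop then receives an independent uniform angle.

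The ideal $\sqrt3\times\sqrt3$ structure with all its folds turned is harder. Divide the hexagons into three sublattices A, B and B′. The spins shared by B and B′ hexagons, which we call *links*, point along $\hat{\mathbf z}$. The A hexagons are the folds. The spins of fold $v$ are

$$-\tfrac12\hat{\mathbf z}\pm\tfrac{\sqrt3}2\mathbf n_v,\qquad\mathbf n_v=(\cos\phi_v,\sin\phi_v,0),$$

with the upper sign on those shared with B. Each B or B′ hexagon borders three folds. It becomes coplanar only through two coincidences of angles, so counting local modes would yield only $\nu\gtrsim\lambda^2$.

We use a periodic array of $m=\ell^2$ folds, with $\ell$ even and $N=9m$. The limit $\ell\to\infty$ is taken along any subsequence for which $\nu$ converges.

**Theorem 2.** *Suppose that the conditional density of each $\phi_v$, given all the other angles, is at most $M$ everywhere and at least $\eta/2\delta$ on $|\phi_v|\le\delta$. Here $M$, $\eta>0$ and $0<\delta\le\pi/4$ are independent of $\ell$. Then, for all $\tau<\delta$,*

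$$\int_\tau^\infty\frac{C(\tau')}{\tau'}\,\frac{d\tau'}{\tau'}\ge\gamma\ln\frac\delta\tau,\qquad\gamma=\frac{c_0\eta^7}\delta,\tag{5}$$

*where $c_0>0$ is an absolute constant. There is also an $a>0$ such that, for all sufficiently small $\tau$,*

$$C(\tau)\ge a\,\tau^2\ln(1/\tau).\tag{6}$$

Since $C\le1$, the bound (5) gives $\limsup_{\tau\to0}C/\tau\ge\gamma$, and it excludes $C=O(\tau^x)$ for every $x>1$. The angles may be correlated. For independent angles uniform on $[-\delta,\delta]$ we have $\eta=1$, so $\gamma$ *increases* as the folds become smaller.

Lower bounds on densities of states are usually obtained by averaging over a random potential [11], which $Q$ does not contain. We show instead that certain determinants must change sign as a few angles are varied, and that they cannot do so without low-energy modes. Call a fold together with its six neighbouring folds a *wheel*, and label the centre 0 and the rim $1,\dots,6$ cyclically.

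**Lemma.** *Let $\mathcal P$ be the space of real polynomials in $t_0,\dots,t_6$, of degree at most two in each variable, that vanish whenever $t_0=t_j=t_{j+1}$ for two consecutive rim labels. There is a $\kappa_0>0$ such that every $F\in\mathcal P$ satisfies $F\le0$ on at least a fraction $\kappa_0$ of the cube $(-1,1)^7$.*

*Proof.* A polynomial that is non-negative on a cube $(-1,1)^d$ and vanishes on $t_i=t_j$ is divisible by $(t_i-t_j)^2$. If it also vanishes on $t_j=t_k$, with $k\ne i$, it has degree at least four in $t_j$ or is zero.

Suppose that $F\in\mathcal P$ is non-negative on the cube. Its restriction to $t_2=t_1$ vanishes at $t_0=t_1$. It thus equals $(t_0-t_1)^2g$, where $g\ge0$ does not depend on $t_0$. Setting $t_0=t_3=t_4$ shows that $g$ vanishes on $t_3=t_4$, and similarly it vanishes on $t_4=t_5$. Hence $g=0$, and $F$ vanishes on $t_1=t_2$. By the same argument $F$ vanishes on $t_2=t_3$, so $F=0$.

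The volume of $\{F<0\}$ is therefore positive on the unit sphere of $\mathcal P$. It is lower semicontinuous by Fatou's lemma, and the sphere is compact, so it has a positive minimum. ∎

*Proof of Theorem 2.* There are five steps.

*(i) Reduction to a smaller matrix.* The links are the edges of a honeycomb net, whose vertices are the B and B′ hexagons and whose faces are the folds. Each link belongs to one down triangle, so $u$ in (1) may be regarded as a function on links.

Number the triangles of fold $v$ by $j=0,\dots,5$, with even $j$ up. Choose the sense so that the spin between $j$ and $j+1$ borders a B hexagon for even $j$. Put $\mathbf e_v=\hat{\mathbf z}\times\mathbf n_v$, and write the value of $u$ on the link of triangle $j$ as $p_j\mathbf n_v+q_j\mathbf e_v+r_j\hat{\mathbf z}$. For even $j$, the components of $Qu$ on triangle $j$ are

$$\begin{aligned}\hat{\mathbf z}:&\quad-\tfrac{\sqrt3}2(q_{j+1}-q_{j-1}),\\ \mathbf n_v:&\quad q_j-\tfrac12(q_{j+1}+q_{j-1}),\\ \mathbf e_v:&\quad-p_j+\tfrac12(p_{j+1}+p_{j-1})+\tfrac{\sqrt3}2(r_{j+1}-r_{j-1}).\end{aligned}\tag{7}$$

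Assign a vector $\mathbf b_i\perp\hat{\mathbf z}$ to each B hexagon and a number $\xi_v$ to each fold. On a link with B end $i$, whose down triangle lies in fold $v$, set

$$\mathbf u=\mathbf b_i+(\mathbf n_v\cdot\mathbf b_i/\sqrt3+\xi_v)\hat{\mathbf z}.$$

The last line of (7) then vanishes, and the other two have squared norm $(q_j-q_{j-2})^2$.

Define a $2m\times2m$ matrix $D$, acting on $b$, as follows. For each fold take the three numbers $\mathbf e_v\cdot\mathbf b_i$ on the adjoining B hexagons and subtract their mean. The two coordinates of the result, in a fixed orthonormal basis of triples with zero sum, are the two rows of that fold. Then $\|Qu\|^2=3\|Db\|^2$ and $\|u\|^2\ge3\|b\|^2$. The map $(b,\xi)\mapsto u$ is injective, so the min-max principle gives, with zeros included,

$$\#\{\sigma(Q)\le\lambda\}\ge m+\#\{\sigma(D)\le\lambda\}.\tag{8}$$

*(ii) Exact zero modes.* Suppose that $Qu=0$. By (7), the six $q_j$ of each fold are equal and $\sum_j(-1)^jp_j=0$. With links oriented from B to B′, the in-plane part of $u$ therefore has no circulation round any face. Four linear conditions remove its circulation round the torus, and it can then be written $\mathbf b_i-\mathbf b'_{i'}$. Equality of the $q_j$ says that $\mathbf e_v\cdot\mathbf b$ is constant on the three B hexagons round $v$, and likewise for $\mathbf b'$.

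Consider the *striped* state, with $\phi=0$ and $\pi/2$ on alternate rows of folds. Neighbours in a row share a B hexagon, and each B hexagon touches one row of each kind. Thus $b$ is fixed by $\ell$ numbers, and so is $b'$. The last line of (7) fixes $r$ up to one constant per fold. The nullity of $Q$ is therefore at most $m+2\ell+4$ in the striped state.

Let $\Delta$ be a minor of order $n=8m-2\ell-4$ that is nonzero in that state. The hypothesis implies that the angles have a joint density, so $\Delta\ne0$ almost surely. By (8), the nullity then lies between $m$ and $m+2\ell+4$. For $s>0$ put

$$G=s(s^2+D^TD)^{-1},\qquad G'=s(s^2+DD^T)^{-1}.$$

Writing E for the mean over angles, (8) gives

$$\int\frac{s\,d\nu(\lambda)}{s^2+\lambda^2}\ge\frac1N\Big({\rm E\,Tr}\,G-\frac{2\ell+4}s\Big).\tag{9}$$

*(iii) Nearly zero modes.* In the striped state, multiplying the $z$ rows and $z$ columns of $2Q$ by $\sqrt3$ gives an integer matrix. Hence $|\Delta|\ge6^{-n}$ there.

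Each angle enters only nine rows of $Q$, so $\Delta$ is a trigonometric polynomial of degree at most nine in that angle. For such a polynomial $P$, and an angle of density at most $M$,

$${\rm E}\ln|P|\ge\ln\max|P|-K,$$

where $K$ depends only on $M$. This follows on factorising $P$, since ${\rm E}\ln|e^{i\phi}-z|-\ln(1+|z|)$ is bounded below uniformly in the complex number $z$. Applying it to the angles one at a time gives ${\rm E}\ln|\Delta|\ge-n\ln6-Km$.

Now $|\Delta|$ is at most the product of the $n$ largest singular values. These are at most 3, and they include all but at most $2\ell+4$ of the nonzero ones. In the limit, therefore,

$$\nu(\lambda)\le K'/\ln(3/\lambda),\qquad K'=K+\ln18.\tag{10}$$

In particular, the limiting $\nu$ has no weight at zero.

*(iv) A lower bound on ${\rm Tr}\,G$.* Stack $s$ times the identity above $D$ to form a $4m\times2m$ matrix $W$. Let $\Psi$ be the vector of all its maximal minors, and put $\psi=\Psi/|\Psi|$. Up to sign, each component of $\Psi$ is a power of $s$ times a minor of $D$.

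Let $\Pi=W(W^TW)^{-1}W^T$. By the Cauchy-Binet formula, the total squared weight of the components of $\psi$ that use a given row of $W$ is the corresponding diagonal entry of $\Pi$. The weight of those with column $j$ of $D$ struck out is therefore $sG_{jj}$. The weight of those with row $j$ of $D$ struck out is $sG'_{jj}$.

Fix a wheel. Let $\Gamma$ be the sum of $G'_{jj}$ over its fourteen rows and of $G_{jj}$ over the columns of all B hexagons that touch it. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ contains the components in which none of these rows and columns is struck out. Then

$$|\psi_1|^2\le s\Gamma.\tag{11}$$

The vector $\psi$ is the exterior product of an orthonormal basis for the column space of $W$. Only motion perpendicular to that space changes it. Let a dot denote the derivative with respect to one angle of the wheel. Using the Hilbert-Schmidt norm,

$$|\dot\psi|^2=\|(1-\Pi)\dot W(W^TW)^{-1/2}\|_{\rm HS}^2={\rm Tr}(G\dot D^TG'\dot D)\le\Gamma^2/4.\tag{12}$$

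For the last step, note that $\|\dot D\|\le1$ and that $\dot D$ involves only rows and columns counted in $\Gamma$. The trace is thus at most the product of the two sums that make up $\Gamma$.

Hold the angles outside the wheel fixed. Let $\langle\cdot\rangle$ denote the uniform average over the cube in which the seven angles satisfy $|\phi_v|\le\delta$, and put $\bar\psi=\langle\psi\rangle$. Changing the angles one at a time and using (12),

$$\langle|\psi-\bar\psi|\rangle\le7\cdot2\delta\cdot\tfrac12\langle\Gamma\rangle=7\delta\langle\Gamma\rangle.\tag{13}$$

Each minor that contributes to $\psi_0$ retains both rows of every fold in the wheel. It therefore equals $\prod_v\cos^2\phi_v$ times a polynomial of degree at most two in each $t_v=\tan\phi_v/\tan\delta$.

This polynomial belongs to $\mathcal P$. Indeed, the central fold and two consecutive rim folds surround a single hexagon. Suppose that their three angles are equal.

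* If the hexagon is of type B, the vector $b$ equal to $\mathbf n$ on it and zero elsewhere satisfies $Db=0$. Its two columns are linearly dependent.
* If it is of type B′, let $\mathbf b_1,\mathbf b_2,\mathbf b_3$ be the values on its three B neighbours. The three folds supply the row combinations $\mathbf e\cdot(\mathbf b_1-\mathbf b_2)$, $\mathbf e\cdot(\mathbf b_2-\mathbf b_3)$ and $\mathbf e\cdot(\mathbf b_3-\mathbf b_1)$. These sum to zero, so the rows are linearly dependent.

In both cases the minor vanishes.

It follows that $\bar\psi_0\cdot\psi_0$ is a positive function times an element of $\mathcal P$. For $\delta\le\pi/4$, a uniform $\phi_v$ gives $t_v$ at least half the uniform density. By the Lemma, $\bar\psi_0\cdot\psi_0\le0$ on a fraction at least $\kappa=2^{-7}\kappa_0$ of the cube. On that set,

$$1=\psi\cdot(\psi-\bar\psi)+\psi_0\cdot\bar\psi_0+\psi_1\cdot\bar\psi_1\le|\psi-\bar\psi|+|\psi_1|.$$

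Averaging, and using (11) and (13), we obtain

$$\kappa\le7\delta\langle\Gamma\rangle+(s\langle\Gamma\rangle)^{1/2}.$$

For $s\le\delta$ this forces $\langle\Gamma\rangle\ge\kappa^2/(64\delta)$, *whatever the angles outside the wheel*.

The conditional density of the seven angles on the cube is at least $\eta^7$ times the uniform one, so ${\rm E}\,\Gamma\ge\eta^7\kappa^2/(64\delta)$. Each row is counted in 7 wheels and each column in at most 21, and ${\rm Tr}\,G'={\rm Tr}\,G$. The sum of $\Gamma$ over the $m$ wheels is thus at most $28\,{\rm Tr}\,G$. Inserting this in (9) and letting $\ell\to\infty$ gives

$$\int\frac{s\,d\nu(\lambda)}{s^2+\lambda^2}\ge\gamma\qquad(0<s\le\delta),\tag{14}$$

with $c_0=\kappa^2/(9\cdot28\cdot64)$.

*(v) The specific heat.* We have $c(x)\ge e^{-x^2/12}\ge1-x^2/12$. This is at least $1/(1+x^2)$ for $x\le2$, and it gives $\int_0^2c\,dx\ge16/9>\pi/2$. Hence $\int_0^yc\,dx\ge\arctan y$ for all $y>0$, and

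$$\int_\tau^\infty\frac{C(\tau')\,d\tau'}{\tau'^2}=\int\frac{d\nu}\lambda\int_0^{\lambda/\tau}c(x)\,dx\ \ge\int\frac{d\nu}\lambda\arctan\frac\lambda\tau=\int_\tau^\infty\frac{ds}s\int\frac{s\,d\nu}{s^2+\lambda^2}.$$

With (14) this proves (5).

To obtain (6), split the integral in (14) at $\lambda=\tau$ and $\lambda=\sqrt\tau$. By (10), there is a constant $K''$ such that, for small $\tau$,

$$\gamma\le\frac{\nu(\tau)}s+s\Big(\frac{\nu(\sqrt\tau)}{\tau^2}+\frac1\tau\Big)\le\frac{\nu(\tau)}s+\frac{K''s}{\tau^2\ln(1/\tau)}.$$

The choice $s=\gamma\tau^2\ln(1/\tau)/(2K'')$ gives $\nu(\tau)\ge\gamma s/2$. Finally, $C(\tau)\ge c(1)\nu(\tau)$. ∎

These bounds restrict the interpretation of the jarosite data. The reported Curie-Weiss constant of $-1500$K [3], equated in magnitude to $4JS(S+1)/3k_B$, gives $JS/k_B\approx320$K. The harmonic modes of a coplanar state then carry an entropy $0.44\tau^2\approx8\times10^{-4}k_B$ per spin at $T_f$. The measured value, 18% of $k_B\ln6$, is about 400 times larger. Coplanar states thus give the observed power with far too small a coefficient. Random folds release entropy from the flat band, but with the wrong asymptotic power. The linear term needs no tunnelling centres of the kind invoked for ordinary glasses [12].

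The results have limits. They concern the isotropic model in harmonic theory, and the frozen angles are prescribed rather than derived from a cooling process. Anharmonic terms [13] or anisotropy may stiffen the soft modes. The constant $c_0$ comes from a compactness argument, so Theorem 2 does not locate a crossover temperature. In that theorem we have proved the linear bound only on logarithmic average, and only (6) at every small temperature. Nor do we claim that linear behaviour is exact, since random operators with the sublattice symmetry of (1) can have a divergent density of states [14].

In conclusion, a $T^2$ specific heat is not a universal property of the frozen states of the Heisenberg kagomé antiferromagnet. At harmonic order it holds in coplanar states, and it fails for continuously distributed folds, open or closed, dilute or dense, however small their angles. If the $T^2$ law of deuteronium jarosite persists to the lowest temperatures, it cannot be the harmonic response of these randomly folded states. A quantitative theory will have to explain what holds the folds at special angles, or else what stiffens the modes that they release.

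# References

[1] J. T. Chalker, P. C. W. Holdsworth and E. F. Shender, Phys. Rev. Lett. **68**, 855 (1992); A. B. Harris, C. Kallin and A. J. Berlinsky, Phys. Rev. B **45**, 2899 (1992)

[2] I. Ritchey, P. Chandra and P. Coleman, Phys. Rev. B **47**, 15342 (1993); P. Chandra, P. Coleman and I. Ritchey, J. Phys. I **3**, 591 (1993)

[3] A. S. Wills, A. Harrison, S. A. M. Mentink, T. E. Mason and Z. Tun, arXiv:cond-mat/9607106 (1996)

[4] B. I. Halperin and W. M. Saslow, Phys. Rev. B **16**, 2154 (1977)

[5] D. Podolsky and Y. B. Kim, Phys. Rev. B **79**, 140402 (2009); U. Jena, M. Barman, A. Pradhan and P. Khuntia, arXiv:2605.06069 (2026)

[6] J. von Delft and C. L. Henley, Phys. Rev. B **48**, 965 (1993); O. Cépas and A. Ralko, Phys. Rev. B **84**, 020413 (2011); B. B. Le, S.-H. Lee and G.-W. Chern, arXiv:2604.18902 (2026)

[7] K. Roychowdhury, D. Z. Rocklin and M. J. Lawler, Phys. Rev. Lett. **121**, 177201 (2018)

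[8] T. Bilitewski, M. E. Zhitomirsky and R. Moessner, Phys. Rev. Lett. **119**, 247201 (2017); Phys. Rev. B **99**, 054416 (2019)

[9] E. F. Shender, V. B. Cherepanov, P. C. W. Holdsworth and A. J. Berlinsky, Phys. Rev. Lett. **70**, 3812 (1993)

[10] R. Moessner and J. T. Chalker, Phys. Rev. B **58**, 12049 (1998)

[11] F. Wegner, Z. Phys. B **44**, 9 (1981); K. Ziegler, M. H. Hettler and P. J. Hirschfeld, arXiv:cond-mat/9703047 (1997)

[12] P. W. Anderson, B. I. Halperin and C. M. Varma, Phil. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972)

[13] A. Chubukov, Phys. Rev. Lett. **69**, 832 (1992)

[14] R. Gade, Nucl. Phys. B **398**, 499 (1993); O. Motrunich, K. Damle and D. A. Huse, Phys. Rev. B **65**, 064206 (2002)
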